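\documentclass[prl,twocolumn]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Optimal characterization of qudits using static delay lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Symmetric informationally complete measurements (SIC-POVMs) determine a quantum state with the least error that linear reconstruction allows, but the known passive circuits for them grow at least linearly with the dimension $d$. We show that a photon spread over $d$ time bins can be characterized with the same accuracy, up to a factor $1+\delta$, by a fixed network of $O(\log(d/\delta))$ couplers and three detectors. The network works in every dimension, needs no switch, modulator or weak-coupling limit, and discards no photons. Its outcomes obey the SIC form of the Born rule to within $\delta$. A second, explicit network approaches the SIC error for large $d$ while sending the photon through only $(1+o(1))\log_2 d$ couplers. We prove that the first count is optimal in its dependence on $d$, and that the second is optimal including its constant. Every exact linear-optical SIC-POVM requires asymptotically twice as many passes.
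\end{abstract}

\maketitle

Generalized measurements, described by positive operator-valued measures (POVMs), can accomplish tasks that no projective measurement on the system alone can. State characterization is a prime example. One POVM may determine an entire density matrix, and the symmetric informationally complete ones (SIC-POVMs) \cite{Renes} do so with the smallest error available to linear reconstruction \cite{Scott}. The obstacle is the apparatus. Medendorp \emph{et al.}\ \cite{Medendorp} proposed to trap a photon in a storage loop containing weakly reflecting partial projectors, and used this idea to measure a qutrit SIC-POVM. In dimension $d$ their compact loop has $d+1$ gates and $d$ partial projectors. It becomes exact only as the coupling vanishes and the number of round trips diverges. Here we show that the accuracy of a SIC-POVM can be approached in every dimension with exponentially fewer components, none of them active, and we prove matching lower bounds.

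Later designs avoided the weak-coupling limit by means of multiports \cite{Tabia}, successive measurements \cite{Kalev} and quantum walks \cite{Walk}. When each basis state has its own path, however, $d-1$ couplers are needed merely to connect the paths. A compact tomographic circuit for general $d$ uses of order $d^3$ couplers, in depth of order $d$ \cite{Cardoso}. Time bins are more economical, since one interferometer acts on all of them. Ikuta and Takesue performed tomography with cascaded delay interferometers whose phases are changed between runs \cite{Ikuta17}. Closest to the present work, Ikuta \emph{et al.}\ measured the $d+1$ mutually unbiased bases of a prime-power dimension with $O(\log d)$ interferometers, using the arrival time to label the outcomes \cite{Ikuta22}. That scheme needs a fast modulator and one setting per basis, and it keeps only a fraction $1/d$ of the photons unless fast switches are added. Switched circuits \cite{Delteil} and programmable multimode fibers \cite{Danese} also rely on reconfiguration. Fixed dispersion offers a single-setting alternative, which has been studied numerically for qubits and qutrits \cite{Sedziak}. Can a network in which nothing is ever adjusted match a SIC-POVM in all dimensions, and how small can it be?

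The question also has a foundational side. Let a reference measurement have rank-one elements $E_i$, and put $\sigma_i=E_i/\Tr E_i$. If it is a SIC-POVM, the probability of any rank-one projector $\Pi$ is given by the quantum law of total probability (QLTP) \cite{Fuchs,Medendorp},
\begin{equation}\label{qltp}
\Pr(\Pi)=(d+1)\sum_i \Pr(i)\Pr(\Pi|i)-1,
\end{equation}
where $\Pr(\Pi|i)=\Tr(\Pi\sigma_i)$. A full substitute for a SIC-POVM should reproduce this law too.

Both properties are governed by the frame superoperator $F(X)=\sum_i\sigma_i\Tr(E_iX)$. It acts on Hermitian operators, with norm $\|X\|^2=\Tr X^2$, and has the quadratic form
\begin{equation}\label{form}
Q(X)=\Tr[XF(X)]=\sum_i\frac{[\Tr(E_iX)]^2}{\Tr E_i}.
\end{equation}
A SIC-POVM has $F=F_0$, where $F_0(X)=(X+I\Tr X)/(d+1)$. Outcome $i$ supplies the unbiased estimate $F^{-1}(\sigma_i)$ of the state $\rho$. With $N$ copies, the mean squared error averaged over unitary rotations of $\rho$ is $(V-\Tr\rho^2)/N$, where $V=d^{-1}\Tr F^{-1}$. Scott showed that no unbiased linear estimator does better on this average, and that
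\begin{equation}
V\ge V_0=d^2+d-1
\end{equation}
for every POVM, with equality exactly when $F=F_0$ \cite{Scott}. Since $F(I)=F_0(I)=I$, the two maps need only be compared on traceless operators. If $Q(X)\ge\gamma\|X\|^2/(d+1)$ there, with $\gamma\le1$, then $F\ge\gamma F_0$ and $V\le V_0/\gamma$. In that case $\|F^{-1}(\sigma_i)\|^2\le V_0/\gamma^2$ for every $i$, so the error is also controlled for each individual state.

Our qudit is a photon in time bins $j=0,\dots,d-1$ of one spatial mode. A \emph{static} network consists of lossless two-port couplers, fixed phase shifts, and fixed delays of whole numbers of bins. Its other inputs are in the vacuum, and each output ends on a detector that resolves the bins. If $h_p(t)$ is the impulse response at output $p$, a click there at time $t$ has the POVM element $|v\rangle\langle v|$ with $v_j=h_p(t-j)^*$. We write $B$ for the number of couplers, and $L$ for the mean number of coupler passes made by a photon in the maximally mixed state. To first order, the loss caused by imperfect couplers is proportional to $L$. Logarithms are to base 2 unless marked. Table~\ref{tab} lists the three networks constructed below.

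\begin{table*}
\caption{Upper bounds for the three static networks. Here $k$ is a power of two and $P$ is the least prime not smaller than $d$. The first row takes $d$ to be a power of two. The last network also satisfies the QLTP to within $\delta$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccc}
Network & Error ratio $V/V_0$ & Couplers $B$ & Passes $L$ & Detectors & Duration in bins\\
\hline
Two arms & $4$ & $2\log d+7$ & $\log d+4$ & $4$ & $6d^2$\\
$k$ arms & $(1-1/k)^{-3}P/d$ & $O(k\log d)$ & $\log d+O(\log k)$ & $2k+1$ & $O(k^7d^2)$\\
Single chain & $(1-\delta)^{-1}$ & $O(\log(d/\delta))$ & $O(\log(d/\delta))$ & $3$ & $\mathrm{poly}(d/\delta)$
\end{tabular}
\end{ruledtabular}
\end{table*}

The building block is a \emph{chain} of $r+1$ balanced (Hadamard) couplers joined by two rails, numbered 0 and 1. Light enters on rail 0. Between successive couplers, stage $l=0,\dots,r-1$ applies a delay $\tau_l$ and a phase $\theta_l$ to rail 1. A path $b\in\{0,1\}^r$ leaving by port $p\in\{0,1\}$ has delay $\sum_l b_l\tau_l$ and amplitude
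\begin{equation}\label{chain}
2^{-(r+1)/2}(-1)^{b_0b_1+b_1b_2+\dots+b_{r-1}p}\,e^{i\sum_l b_l\theta_l}.
\end{equation}
With $\tau_l=2^l$ this is the familiar generator of Golay sequences \cite{Golay} and of trains of $2^r$ pulses \cite{Siders}. We choose the delays so that the arrival time records which of many interference experiments the photon has undergone.

The simplest version works like a vernier. Let $d$ be a power of two and $T=3d$. Split the input equally into two arms, each containing a chain with $r=\log(2d)$ and all $\theta_l=0$. The first arm has $\tau_l=T2^l$ and an extra delay $d$. The second has $\tau_l=(T+1)2^l$ and an extra phase $\pi/4$. Corresponding outputs of the chains meet on two final balanced couplers, which feed four detectors. Reading $b$ as an integer $0\le u<2d$, the arms have delays $Tu+d$ and $Tu+u$. The click time therefore reveals $u$, and the bins that interfere satisfy $j-j'=u-d$.

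Each ordered pair $j\ne j'$ thus interferes at exactly one click time. The four outcomes have $v=A(|j\rangle\pm e^{-i\pi/4}|j'\rangle)$ up to an overall sign, each twice, with $A^2=1/(16d)$. They contribute at least $[\mathrm{Re}(e^{-i\pi/4}X_{jj'})]^2/(2d)$ to Eq.~(\ref{form}). The reversed pair supplies the other quadrature, for a total of at least $|X_{jj'}|^2/(2d)$. For $u=0$ the arms do not overlap, and the clicks contribute $\sum_jX_{jj}^2/(2d)$. Hence $Q(X)\ge\|X\|^2/(4d)$ and $V\le4d^2$. For $d=1024$, a fixed network of 27 couplers comes within a factor of four of the best possible $V$.

More arms remove the factor of four. Let $d\ge2$ be arbitrary, let $P$ be the least prime with $P\ge d$, and let $k$ be a power of two with $2\le k\le d$. We construct a static network with $2k+1$ detectors and
\begin{align}
F&\ge\frac dP\Big(1-\frac1k\Big)^3F_0,\label{vern}\\
B&\le k(\log P+8\log k+6),\label{vernB}\\
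L&\le\log P+9\log k+6.\label{vernL}
\end{align}
A first coupler sends a fraction $1/(d+1)$ of the light directly to a detector. A tree of $k-1$ couplers divides the rest equally among arms $a=0,\dots,k-1$. Put $K=4k^3$, $M=2k^3$, $T=3k^3P$ and $w_a=a+2ka^2$, and choose $n$ with $kP\le2^n<2kP$. Arm $a$ contains one chain made of three groups of stages, in the following order, with $l$ counted from zero in each group:
\begin{itemize}
\item $\log K$ stages with delays $T2^{n+l}$ and phases $2\pi2^lw_a/K$;
\item $n$ stages with delays $(T+a)2^l$ and no phases;
\item $\log M$ stages with delays $P2^l$ and no phases.
\end{itemize}
For each $p$, the $k$ outputs numbered $p$ enter a Hadamard multiport, made of $\log k$ layers of $k/2$ couplers, followed by $k$ detectors. Counting gives $B=k(n+7\log k+5)$ and $L\le n+8\log k+5$, which imply Eqs.~(\ref{vernB}) and (\ref{vernL}).

To prove Eq.~(\ref{vern}), read the three parts of a path as integers $0\le c<K$, $0\le u<2^n$ and $0\le y<M$. A photon from bin $j$ that takes arm $a$ arrives at time $T(2^nc+u)+t$, where
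\begin{equation}\label{offset}
t=j+au+Py<k2^n+PM\le T.
\end{equation}
A click therefore reveals $c$, $u$ and $t$, and occurs within $2^nKT<24k^7P^2$ bins. Leaving the first coupler aside for now, every path has an amplitude of modulus $A$, with $A^{-2}=2k^2\,2^nKM$.

Fix a detector, an offset $t$, and a value of $u$ not divisible by $P$. Since $d\le P$, Eq.~(\ref{offset}) lets arm $a$ connect at most one bin $j_a$ to this outcome. Let $S$ be the set of arms that connect one. Their bins are distinct, because $j_a=j_{a'}$ would force $P$ to divide $(a-a')u$. The sign in Eq.~(\ref{chain}) is a function of $(c,u)$, common to all arms, times a function of $(u,y,p)$. Up to an overall sign, then,
\begin{equation}
v=A\sum_{a\in S}\pm\, e^{-2\pi icw_a/K}|j_a\rangle,
\end{equation}
where neither $S$, the $j_a$, nor the signs depend on $c$.

The differences $w_a-w_{a'}$ with $a\ne a'$ are nonzero and distinct modulo $K$. Indeed, a sum $w_a+w_{a'}$ is less than $K$ and determines both $a+a'$ and $a^2+a'^2$, hence the unordered pair. Parseval's identity in $c$, together with $\langle v|v\rangle\le kA^2$, now gives
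\begin{equation}\label{parseval}
\sum_c\frac{\langle v|X|v\rangle^2}{\langle v|v\rangle}\ge\frac{KA^2}{k}\sum_{a\ne a'\in S}|X_{j_aj_{a'}}|^2 .
\end{equation}

It remains to count how often a given pair $j\ne j'$ occurs on the right. For each of the $k(k-1)$ ordered pairs of arms we need
\begin{equation}
(a-a')u+j-j'=P(y'-y).
\end{equation}
This confines $u$ to one nonzero residue class modulo $P$, which contains at least $\lfloor2^n/P\rfloor\ge(1-1/k)2^n/P$ allowed values. For each of them $|y'-y|<k2^n/P<M/k$, leaving at least $(1-1/k)M$ choices of $y$. There are $2k$ detectors. Summing Eq.~(\ref{parseval}) thus gives $|X_{jj'}|^2$ a coefficient of at least
\[
\frac{KA^2}{k}\,k(k-1)\Big(1-\frac1k\Big)^2\frac{2^nM}{P}\,2k=\frac{(1-1/k)^3}{P}.
\]
The outcomes we have ignored only increase $Q$. Restoring the first coupler multiplies this coefficient by $d/(d+1)$ and adds $\sum_jX_{jj}^2/(d+1)$, which proves Eq.~(\ref{vern}).

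By the prime number theorem, $P/d\to1$. For large $d$, any fixed error ratio above one is therefore reached with $O(\log d)$ couplers, a fixed number of detectors, and $O(d^2)$ bins. If $k$ grows like $\log d$, then $V/V_0\to1$ while $L\le\log d+O(\log\log d)$.

The QLTP requires a two-sided bound on $F$, and for this we use a single chain with irregular delays. For every $d\ge2$ and $0<\delta<1$, we show that there is a static network with three detectors and
\begin{equation}\label{tight}
\|F-F_0\|\le\frac{\delta}{d+1},\qquad B\le24\log\frac d\delta+O(1),
\end{equation}
where the norm is the operator norm. It follows that $V\le V_0/(1-\delta)$. Moreover, the two sides of Eq.~(\ref{qltp}) differ by $(d+1)\Tr[\Pi(F-F_0)(\rho)]$, whose modulus is at most $\delta$ for every $\rho$ and $\Pi$.

Again a fraction $1/(d+1)$ of the light goes directly to a detector. The chain is designed to make almost all other outcomes equal-weight superpositions of the $d$ bins, with effectively random phases. Such vectors are known to give $F_0$ when combined with the standard basis \cite{Bodmann}; the task is to produce them with few static elements. Put $n_0=\lceil\log d\rceil$ and
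\begin{align*}
n&=n_0+\lceil\log_{8/7}(8d^4/\delta^2)\rceil,\\
m&=\lceil\log[2(n+1)d^2/\delta]\rceil .
\end{align*}
The chain has $r=n+m$ stages. Thus $B=r+2$, which obeys Eq.~(\ref{tight}) because $\log_{8/7}2<5.2$. For $l\ge n$ take $\tau_l=2^l$ and $\theta_l=0$. For $l<n$ take
\begin{equation}
\tau_l=2^l+\sum_{s=l+1}^{n-1}\alpha_{ls}2^s ,
\end{equation}
with independent uniform bits $\alpha_{ls}$ and independent uniform phases $\theta_l$. These are drawn once and then kept fixed. They play the role of the random tables in tabulation hashing \cite{Thorup}.

Since $\tau_l$ is an odd multiple of $2^l$, each integer $t$ has a unique string $b(t)\in\{0,1\}^n$ with $\sum_{l<n}b_l(t)\tau_l\equiv t\pmod{2^n}$. Its first $s$ bits determine, and are determined by, $t$ modulo $2^s$. The sum lies in $[0,n2^n)$, and the last $m$ stages can add any multiple of $2^n$ in $[0,2^r)$. Hence exactly one path to each port has delay $t$ whenever $n2^n\le t<2^r$.

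Call a click \emph{central} if its time lies in $[(n+1)2^n,2^r)$. This interval consists of whole periods of length $2^n$. Its length is $(1-\beta)2^r$, where $\beta=(n+1)2^{-m}\le\delta/(2d^2)$. Leaving the first coupler aside, a central click has the element $2^{-(r+1)}|z\rangle\langle z|$, with
\begin{equation}
z_j=\pm\exp\Big[-i\sum_{l<n}\theta_l\,b_l(t-j)\Big]
\end{equation}
and signs that do not depend on the $\theta_l$. Let $C$ be the average of $z_{j_1}z_{j_2}z_{j_3}^*z_{j_4}^*$ over central times and both ports. The central part $F_c$ of $F$ takes $X_{j_4j_2}$ to the entry $(j_1,j_3)$ with coefficient $(1-\beta)C/d$. When $\{j_1,j_2\}=\{j_3,j_4\}$ as multisets, $C=1$. Separating these terms gives
\begin{equation}\label{central}
F_c(X)=\frac{1-\beta}{d}\big[X+I\Tr X-\diag X+R(X)\big],
\end{equation}
where $\|R\|^2\le\sum'|C|^2$ and the sum runs over all other quadruples.

Fix one of these quadruples. Let $\nu_j$ be the number of times $j$ occurs in $(j_1,j_2)$, minus the number of times it occurs in $(j_3,j_4)$. Then $\nu\ne0$ and $\sum_j\nu_j=0$. Define $D_s(t)=\sum_j\nu_jb_s(t-j)$. Expanding $|C|^2$ as a double average and integrating over the phases yields
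\begin{equation}\label{collision}
\mathbb E|C|^2\le\Pr[D_s(t)=D_s(t')\text{ for all }s<n].
\end{equation}
The probability is over the $\alpha_{ls}$ and over independent uniform residues $t,t'$ modulo $2^n$.

We reveal the binary digits of $t$, $t'$ and all the $\tau_l$ in increasing order. The digits below position $s$ fix $b_l(t-j)$ and $b_l(t'-j)$ for $l<s$. The next bit is
\begin{equation}
b_s(t-j)=g_j+t_s+\sum_{l<s}\alpha_{ls}\,b_l(t-j)\pmod2,
\end{equation}
where $g_j$ is already fixed, and the digit $t_s$ of $t$ and the $\alpha_{ls}$ are fresh uniform bits. For $s\ge n_0$, different bins have different residues $t-j$ modulo $2^s$, and so different coefficients of the $\alpha_{ls}$. The bits $b_s(t-j)$ are then uniform and pairwise independent.

With $\kappa=\frac12\sum_j|\nu_j|\le2$, we have $|D_s(t)|\le\kappa$ and $\mathbb E D_s(t)^2=\frac14\sum_j\nu_j^2\ge\kappa/2$. Thus $D_s(t)\ne0$ with conditional probability at least $1/(2\kappa)\ge1/4$. Flipping $t_s$ complements every $b_s(t-j)$, which reverses the sign of $D_s(t)$ and leaves $D_s(t')$ unchanged. The two values therefore differ with conditional probability at least $1/8$. Equation~(\ref{collision}) now gives $\mathbb E|C|^2\le(7/8)^{n-n_0}\le\delta^2/(8d^4)$. Summing over quadruples and applying Markov's inequality, we find that $\|R\|\le\delta/2$ with probability at least $1/2$. Fix a choice for which this holds.

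The noncentral clicks contribute a positive semidefinite superoperator $F_e$. Its trace is the sum of their $\Tr E_i$, namely $\beta d$, so $\|F_e\|\le\beta d$. Restoring the first coupler and using Eq.~(\ref{central}), we obtain for traceless $X$
\begin{multline*}
(d+1)Q(X)-\|X\|^2=-\beta\sum_{j\ne j'}|X_{jj'}|^2\\
+(1-\beta)\Tr[XR(X)]+d\Tr[XF_e(X)].
\end{multline*}
The first and last terms have opposite signs, so the modulus is at most $(\|R\|+\beta d^2)\|X\|^2\le\delta\|X\|^2$. This proves Eq.~(\ref{tight}).

We now show that these networks cannot be much improved. Consider any lossless linear-optical measurement with a single setting, meaning that every copy of the photon meets the same sequence of operations. Any encoding is allowed, as are loops and time-dependent couplers. Rerouting, delays and phase shifts are free. Merging outcomes cannot increase Eq.~(\ref{form}), so we may assume that every detected mode is resolved.

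Let $H_j$ be the Shannon entropy of the clicks for input $|j\rangle$, and let $L_j$ be the mean number of passes for that input. When two modes of total probability $w$ meet on a coupler, the event adds $w$ to $L_j$. Their share of the entropy lies between $-w\log w$ and $w-w\log w$ both before and after, so the entropy grows by at most $w$. Hence
\begin{equation}\label{entropy}
H_j\le L_j,\qquad L=\frac1d\sum_jL_j .
\end{equation}
In a loop, one applies this to the clicks before a given time and takes the limit. The same entropy argument underlies Ailon's bound for Fourier circuits \cite{Ailon}.

Fix $1/d<\epsilon<1$, and call an outcome \emph{heavy} if $\langle j|E_i|j\rangle\ge1/(\epsilon d)$ for some $j$. There are at most $\epsilon d^2$ heavy outcomes. For input $|j\rangle$, the others have total probability at most $H_j/\log(\epsilon d)$, so their traces sum to at most $dL/\log(\epsilon d)$. The Hermitian operators orthogonal to all heavy $E_i$ form a space of dimension $W\ge(1-\epsilon)d^2$. For an orthonormal basis $X_\mu$ of this space, Eq.~(\ref{form}) gives $\sum_\mu Q(X_\mu)\le dL/\log(\epsilon d)$. By the Cauchy--Schwarz inequality,
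\[
\Tr F^{-1}\ge\sum_\mu\frac1{Q(X_\mu)}\ge\frac{W^2}{\sum_\mu Q(X_\mu)} .
\]
Therefore
\begin{equation}\label{lower}
L\ge(1-\epsilon)^2\,\frac{d^2}{V}\,\log(\epsilon d).
\end{equation}
With $\epsilon=1/\log d$, any family of measurements with $V/V_0\to1$ has $L\ge(1-o(1))\log d$. The vernier network attains this bound.

One might hope to save hardware by passing repeatedly through the same couplers, but static loops cannot do so. Let $f(t)$ be the amplitude at a given coupler input at time $t$, for a photon injected at time 0. By time invariance, it is also the amplitude there at time 0 for a photon injected at time $-t$. No superposition of injection times can give a probability above one, so $\sum_t|f(t)|^2\le1$. There are $2B$ coupler inputs, and thus $L\le2B$. Equation~(\ref{lower}) with $\epsilon=1/2$ gives
\begin{equation}
B\ge\frac{d^2}{8V}\log\frac d2
\end{equation}
for every static network, with or without feedback. Each network in Table~\ref{tab}, at fixed $k$ or $\delta$, therefore has the optimal order of $B$. The duration $O(d^2)$ of the first two is also optimal for a fixed number of detectors, because $F$ is invertible only if there are at least $d^2$ outcomes.

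Insisting on an exact SIC-POVM is more costly. Suppose that $F=F_0$, and take $X=(d+1)\sigma_i-I$, so that $F(X)=\sigma_i$ and $Q(X)=d$. The $i$th term of Eq.~(\ref{form}) alone equals $d^2\Tr E_i$, whence $\Tr E_i\le1/d$. The probabilities $q_i=\langle j|E_i|j\rangle$ then satisfy
\[
\sum_iq_i^2\le\frac1d\,Q(|j\rangle\langle j|)=\frac2{d(d+1)} .
\]
Since $H_j\ge-\log\sum_iq_i^2$, Eq.~(\ref{entropy}) gives
\begin{equation}
L\ge\log\frac{d(d+1)}2>2\log d-1 .
\end{equation}
For large $d$, the vernier network thus reaches the SIC error with half the passes of any exact linear-optical SIC-POVM, however that is built.

These results concern state characterization. Unlike the general loop of Ref.~\cite{Medendorp}, our networks do not implement an arbitrary prescribed POVM. The lower bounds do not cover schemes that change their setting from copy to copy. We have counted couplers, and have not modelled propagation loss in the delay lines, dark counts or phase drift. The constants for $k$ arms are large, and our bound on the delays of the single chain is only $O((d/\delta)^{24})$. The work is theoretical, and the two-arm network is the natural candidate for an experiment.

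We have shown that the accuracy of a SIC-POVM, and the form it gives to the Born rule, can be approached in every dimension by a passive device in which only the arrival time and exit port of the photon are recorded. For time-bin qudits, the number of static couplers required is $\Theta(\log d)$, and the least number of passes compatible with asymptotically optimal error is $(1+o(1))\log d$.

\end{document}
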